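# Two-point concentration for maximum induced subgraphs of sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhmejanova and Kozhevnikov proved that, for constant $p$, the largest order of an induced subgraph of $G(n,p)$ from a class admitting sparse vertex deletion is concentrated on two values. We extend their theorem to deleted vertices of small linear degree, and to polynomially small $p$. For deletion degree $D\ge1$ the range is $p\ge n^{-1/(2D+2)+\varepsilon}$, and this exponent is best possible. For sparse subgraph-closed classes, such as forests and planar graphs, we reach $p\gg n^{-2/3}\log^{4/3}n$. For trees we reach $p\ge n^{-2/3+\varepsilon}$, improving Hofstad's range $p\gg n^{-1/2}\log^{3/2}n$. The exponent $2/3$ is best possible in both cases.

## 1. Introduction

For an isomorphism-closed class $\mathcal P$ of graphs, let $X=X_{\mathcal P}$ be the largest order of an induced subgraph of $G(n,p)$ that lies in $\mathcal P$. We call $X$ *two-point concentrated* if, with high probability (whp), it lies in a deterministic pair of consecutive integers. Put $q=1/(1-p)$.

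### Previous results

The best general result is due to Akhmejanova and Kozhevnikov [1]. Suppose that $\mathcal P$ has arbitrarily large members, and that every sufficiently large $k$-vertex member $H$ has a vertex $v$ with $H-v\in\mathcal P$ and $\deg v\le d(k)$. They proved that $X$ is two-point concentrated if **$p$ is constant and $d(k)=o(k)$**.

For $p\to0$, results are known for particular classes.

- **Independent sets.** Bohman and Hofstad [4, 5] proved two-point concentration in the optimal range $p\gg(\log n/n)^{2/3}$.
- **Trees.** Following [16] and [9], Hofstad [15] reached $p\gg n^{-1/2}\log^{3/2}n$. He also showed that below $n^{-1/2}$ the expected number of induced trees no longer locates the maximum. He left smaller $p$, and forests, open.
- **Paths and cycles.** Dutta and Subramanian [12] reached $p\ge n^{-1/2}\log^2n$.
- **Forests.** Two-point concentration is known for constant $p$ for forests [17] and for bounded-degree trees and forests [3]. For forests with $p\to0$, the known concentration intervals have length $o(1/p)$ [2, 3].

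### New results

In the three theorems, $\varepsilon\in(0,1/2)$ is fixed, $p=p(n)\le1-\varepsilon$, and $\mathcal P$ has arbitrarily large members. The class may depend on $n$.

**Theorem 1.** *There is $c=c(\varepsilon)>0$ with the following property. Let $D=D(n)\ge0$ satisfy*
$$D\le c\log n,\qquad np^{2D+2}\ge n^{\varepsilon}.$$
*Suppose that every $H\in\mathcal P$ with at least two vertices has a vertex $v$ with $H-v\in\mathcal P$, and that $v$ can be chosen of degree at most $D$ when $|V(H)|\le3\log_qn$. Then $X$ is two-point concentrated, and whp*
$$\big\lfloor(2-\varepsilon/2)\log_q(np^{D+1})\big\rfloor\le X\le(2+\varepsilon)\log_q(np).$$

Theorem 1 contains the theorem of [1], and for constant $p$ it weakens $d(k)=o(k)$ to $d(k)\le c_pk$ for some $c_p>0$. To see this, add to $\mathcal P$ all graphs below the order at which the deletion condition starts, and take $D=3c_p\log_qn$. The added graphs whp do not affect $X$, since $X\to\infty$. If $d(k)=o(k)$, we may take $D=o(\log n)$ and $\varepsilon$ arbitrarily small, which recovers $X\sim2\log_qn$.

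For most of the standard classes we can go much further.

**Theorem 2.** *Let $p\gg n^{-2/3}\log^{4/3}n$. Suppose that $\mathcal P$ is closed under taking subgraphs, and that its members with at most $3\log_qn$ vertices have $o(p^{-1}\log^2n)$ edges. Then $X$ is two-point concentrated.*

The edge condition holds for every fixed class whose $k$-vertex members have $o(k\log k)$ edges. Thus Theorem 2 covers forests, linear forests, planar graphs and graphs of bounded treewidth. It also covers graphs of maximum degree or degeneracy $o(\log n)$.

**Theorem 3.** *Let $p\ge n^{-2/3+\varepsilon}$ and $3\le\Delta=\Delta(n)\le\infty$. If $\mathcal P$ is the class of trees of maximum degree at most $\Delta$, then $X$ is two-point concentrated. In particular, this holds for the largest induced tree.*

All three exponents are optimal.

**Proposition 4.**

(a) *For every integer $D\ge1$ there is a fixed class satisfying the deletion hypothesis of Theorem 1 for which two-point concentration fails at $p=n^{-\tau}$ whenever $\frac1{2D+2}<\tau<\frac1{D+1}$.*

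(b) *Let $\mathcal P$ be a fixed subgraph-closed class with arbitrarily large members and $o(k\log k)$ edges, or a fixed class from Theorem 3. Then two-point concentration fails for some $p\in[n^{-2/3},2n^{-2/3}]$.*

As in [1], the two values are not identified explicitly. We do not optimise $c$. For independent sets, the range in Theorem 2 falls short of that in [5] by a factor $(\log n)^{2/3}$.

### Method

We apply the second moment method to the number of *clusters* of solutions. The idea of counting clusters comes from [4, 5], where they are described explicitly. Hofstad [15] suggested it for trees and noted that even the first moment is difficult.

We neither describe the clusters nor compute their expected number. The clusters are defined by an overlap gap, a phenomenon familiar for independent sets [10]. The Kruskal–Katona theorem, used in the spirit of [7], shows that their expected number grows rapidly when the target order drops by one. Harris's inequality and an ordering of the solutions, a device familiar from [8], bound the second moment. From [1] we take the comparison of consecutive orders through a low-degree vertex, and the quantities $\chi_j$ of Section 5.

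## 2. Preliminaries

Throughout, $n^{-2/3}\le p\le1-\varepsilon$ and $n$ is large. Put
$$\beta=\log q,\qquad L=\log(np).$$
Then $p\le\beta\le pq\le p/\varepsilon$ and $\frac13\log n\le L\le\log n$. We write $(m)_j=m(m-1)\cdots(m-j+1)$. Implicit constants may depend on fixed parameters, and we pass to subsequences freely.

We use three known results.

- **Harris's inequality** [14]. If $f$ is increasing and $g$ is decreasing in a family of independent bits, then $\mathbb E fg\le\mathbb Ef\,\mathbb Eg$.
- **Kruskal–Katona, in Lovász's form** [18, Problem 13.31]. If a family of $(a+1)$-sets has $\binom x{a+1}$ members, where $x\ge a+1$ is real, then at least $\binom xa$ sets of size $a$ lie in some member.
- **The independence number** [6, 13]. Whp $\alpha(G(n,p))=(2+o(1))L/\beta$.

Markov's inequality gives, for $0<u\le1$,
$$\mathbb P(\mathrm{Bin}(M,p)\le s)\le u^{-s}(1-p+pu)^M\le u^{-s}q^{-M}e^{upqM}.\tag{1}$$

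To prove two-point concentration, it suffices to prove the following for every sequence $k=k(n)\ge1$, along every subsequence:
$$\mathbb P(X\ge k+1)=\Omega(1)\quad\Longrightarrow\quad\mathbb P(X\ge k)\to1.\tag{$\star$}$$
Indeed, $(\star)$ gives $\xi_n:=\max_k\mathbb P(X\ge k+1)\mathbb P(X<k)\to0$. For the largest $k$ with $\mathbb P(X\ge k+1)>\sqrt{\xi_n}$, we get $\mathbb P(X\notin\{k,k+1\})\le2\sqrt{\xi_n}$.

### Witnesses and the gap

In Sections 2–5 we assume
$$L\le\beta k\le3\log n,$$
so $k=\Theta(L/p)$. Put $\lambda=k^2/n$.

Let $\mathcal Q$ be a nonempty class of $k$-vertex graphs. A *witness* in a graph is a $k$-set inducing a member of $\mathcal Q$, and $Z$ is the number of witnesses. In all applications $\mathcal Q$ consists of the $k$-vertex members of $\mathcal P$. By repeated deletion, $X\ge k$ is then equivalent to $Z>0$.

Let $G^*=G(2n,p)$, and let $G$ be its subgraph induced on $[n]$. The symbols $\mathbb E$ and $\mathbb E^*$ indicate that a quantity is evaluated in $G$ and in $G^*$, respectively.

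**Lemma 5.** *For every $\eta>0$ there is $c_\eta>0$ such that the following holds if all members of $\mathcal Q$ have at most $c_\eta kL$ edges. Let $|U|\le3k$ and condition on $G^*[U]$. The expected number of witnesses $S$ of $G^*$ with $|S\cap U|=j$ is at most*
$$\exp\Big\{(k-j)\Big(L-\frac{\beta(k+j)}2\Big)+\eta kL\Big\}.\tag{2}$$
*In particular, if $\beta k\ge(2+4\eta)L$, then whp there is no witness.*

*Proof.* Since $k\ge1/p$, the number of candidates for $S$ is at most
$$2^{3k}\frac{(2n)^{k-j}}{(k-j)!}\le2^{3k}e^k(2n/k)^{k-j}\le e^{(k-j)L+O(k)}.$$
Each has $M=(k-j)(k+j-1)/2$ unexposed pairs, and $pqM=O(kL)$. Apply (1) with $s=c_\eta kL$, choosing first $u$ and then $c_\eta$ small. For the last statement take $U=\emptyset$. ∎

Fix $\delta\in(0,1/10]$. Two $k$-sets are *far* if they share at most $\delta k$ vertices, and *near* if they share at least $(1-\delta)k$. Let $\mathcal B$ be the event that some two witnesses are neither near nor far. Outside $\mathcal B$, nearness is an equivalence relation on witnesses, because $1-2\delta>\delta$. Its classes are the *clusters*.

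We say that *the gap holds* if
$$\mathbb E^*[Z^2\mathbf 1_{\mathcal B}]\le n^{-\Omega(k)}.$$
The same bound then holds in $G(m,p)$ for every $m\le2n$.

**Lemma 6.** *If $\beta k\sim2L$ and the members of $\mathcal Q$ have $o(kL)$ edges, then the gap holds for every fixed $\delta$.*

*Proof.* The bound (2) becomes $\exp\{-j(k-j)L/k+o(kL)\}$. Choosing witnesses one at a time, with $U$ the union of the previous ones, gives
$$\mathbb E^*Z^4\le e^{o(kL)},\qquad \mathbb E^*\mathbf 1_{\mathcal B}\le e^{-\delta(1-\delta)kL+o(kL)}.$$
Apply Cauchy–Schwarz. ∎

## 3. The expected number of clusters

Give all $k$-sets independent uniform priorities in $[0,1]$, independently of the graph. A witness is a *leader* if its priority is smaller than that of every other witness near it. Let $I_S$ be the indicator that $S$ is a leader, and let $N=\sum_SI_S$. We use three immediate facts:

- $N>0$ if and only if $Z>0$.
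- Outside $\mathcal B$, $N$ is the number of clusters.
- A leader remains a leader in every induced subgraph containing it.

Let $\mu_m$ be the expectation of $N$ in $G(m,p)$, and let $\mu=\mu_n$. Call a quantity *negligible* if it is at most $n^{-\Omega(\sqrt k)}$.

Let $R\le\delta k$ be a positive integer. A witness $S$ of $G^*$ is *wide* if some witness $S'$ of $G^*$ near $S$ has $|S\setminus S'|>R$. We consider the condition

**(W)** The expected number of wide witnesses contained in $[n]$ is negligible.

Condition (W) holds trivially for $R=\lfloor\delta k\rfloor$. Define
$$r=k-R-\Big\lceil\log_2\binom kR\Big\rceil.$$
Then $r>0$, and $r/k$ is as close to $1$ as we wish if $\delta$ is small.

**Lemma 7.** *If the gap and (W) hold, then, uniformly for $m\le n$,*
$$\mu_m\le\frac{(m)_r}{(n)_r}\,\mu+\text{negligible}.$$

*Proof.* We may assume $m\ge k$. Fix $G^*\notin\mathcal B$, and let $W_m$ be a uniform $m$-subset of $[2n]$. The number of leaders of $G^*[W_m]$ is the number of clusters of $G^*$ having a member inside $W_m$.

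Consider a cluster containing a witness $S$ that is not wide. Let $P_m$ be the probability that $W_m$ contains a member of this cluster. Every member contains at least $k-R$ vertices of $S$. Since $(m-i)/(2n-i)\le1/2$,
$$P_m\le\binom kR\frac{(m)_{k-R}}{(2n)_{k-R}}\le\frac{(m)_r}{(2n)_r}.\tag{3}$$

Let $\mathcal A_m$ be the family of complements of the $m$-sets that contain a member of the cluster. Take $k<m\le n$, put $a=2n-m$, and write $|\mathcal A_{m-1}|=\binom x{a+1}$ with $x\ge a+1$. Every $a$-subset of a member of $\mathcal A_{m-1}$ belongs to $\mathcal A_m$. By Kruskal–Katona and (3),
$$\binom xa\le|\mathcal A_m|\le\binom{2n-r}a.$$
Hence $x\le2n-r$, and
$$|\mathcal A_{m-1}|=\frac{x-a}{a+1}\binom xa\le\frac{m-r}{a+1}|\mathcal A_m|.$$
As $\binom{2n}{m-1}=\frac m{a+1}\binom{2n}m$, this says $P_{m-1}\le(1-r/m)P_m$. Iterating gives $P_m\le P_n(m)_r/(n)_r$.

Sum over these clusters and average over $G^*$. The other clusters consist of wide witnesses, so their contribution is negligible by (W). The contribution of $\mathcal B$ is negligible by the gap. ∎

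**Lemma 8.** *Assume the gap and (W). Let $Y$ be the number of vertices $v$ of $G$ having at most $D$ neighbours in some witness not containing $v$. If $0<u\le1$ and $u^{-D}\le n$, then*
$$\mathbb EY\le n\,u^{-D}q^{-r}e^{upqk}\mu+o(1).$$

*Proof.* Fix $v$. Delete $v$, and delete each of its neighbours independently with probability $1-u$. If $v$ is counted by $Y$, a witness survives with probability at least $u^D$.

The remaining graph is distributed as $G(m,p)$ with $m\sim\mathrm{Bin}(n-1,\theta)$, where $\theta=1-p+pu$. Given $m$, it contains a witness with probability at most $\mu_m$. Since $\mathbb E(m)_r=(n-1)_r\theta^r$, Lemma 7 gives
$$u^D\,\mathbb P(v\text{ is counted by }Y)\le\theta^r\mu+\text{negligible}.$$
Finally, $\theta^r\le q^{-r}e^{upqk}$. ∎

## 4. Subgraph-closed classes

**Lemma 9.** *Suppose that $\mathcal Q$ is closed under edge deletion, $\beta k\sim2L$, the gap holds, and $p\lambda^2\to0$. If $\mu\to\infty$, then whp $G$ has a witness.*

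*Proof.* Let $A_S$ be the event that the $k$-set $S$ is independent. For every nonnegative function $\phi$ of $G$ that is decreasing in the edges,
$$\mathbb E[I_S\phi]\le\mathbb EI_S\cdot\mathbb E[\phi\mid A_S].\tag{4}$$
To see this, let $G^S$ be $G$ with the edges inside $S$ removed, so that $\phi(G)\le\phi(G^S)$. Condition on the priorities and on $G[S]$. Then $I_S$ is increasing in the remaining edges, since adding them can only destroy competing witnesses. The function $\phi(G^S)$ is decreasing in those edges and has mean $\mathbb E[\phi\mid A_S]$. Harris's inequality gives (4).

Let $\phi_S$ be the largest size of a family of pairwise far witnesses, all far from $S$. Outside $\mathcal B$, if $S$ is a witness, $\phi_S$ counts the clusters other than that of $S$. Therefore
$$N(N-1)\le\sum_SI_S\phi_S+Z^2\mathbf 1_{\mathcal B},\tag{5}$$
$$\phi_S\le\sum_{S'\text{ far from }S}I_{S'}+Z\mathbf 1_{\mathcal B}\qquad\text{whenever $S$ is a witness.}\tag{6}$$
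These two inequalities hold for any $\mathcal Q$.

In the present case $\phi_S$ is decreasing, and $S$ is a witness on $A_S$. Apply (4) to $\phi_S$, and then use (6). To bound the resulting terms, apply (4) again, to $I_{S'}$ and $\mathbf 1_{A_S}$. This gives
$$\mathbb E[I_{S'}\mid A_S]\le\mathbb EI_{S'}\,\frac{\mathbb P(A_S\mid A_{S'})}{\mathbb P(A_S)}=\mathbb EI_{S'}\;q^{\binom{|S\cap S'|}2}.$$
Also, by symmetry,
$$\mathbb E[Z\mathbf 1_{\mathcal B}\mid A_S]\le\frac{\mathbb E[Z^2\mathbf 1_{\mathcal B}]}{\binom nkq^{-\binom k2}}=o(1),$$
because the denominator is $e^{o(kL)}$. Let $J$ be the intersection size of two independent uniform $k$-subsets of $[n]$. We have shown that
$$\mathbb E[N(N-1)]\le\mu^2\sum_{j\le\delta k}\mathbb P(J=j)\,q^{\binom j2}+o(\mu).\tag{7}$$

We have $\mathbb P(J=j)\le\mathbb E\binom Jj\le\lambda^j/j!$. For $j\le\beta^{-1/2}$, use $q^{\binom j2}\le1+2\beta\binom j2$. These terms of the sum in (7) total at most $1+\beta\lambda^2=1+o(1)$.

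For $\beta^{-1/2}<j\le\delta k$, the $j$th term is at most $(e\lambda q^{j/2}/j)^j$. The base is convex in $j$. It is $O(\lambda\sqrt p)$ at the left endpoint and $(np)^{\delta-1+o(1)}$ at the right endpoint. So it is uniformly $o(1)$, and these terms total $o(1)$.

Thus $\mathbb EN^2\le(1+o(1))\mu^2$, and Chebyshev's inequality applies. ∎

**Proof of Theorem 2.** We verify $(\star)$. Suppose $\mathbb P(X\ge k+1)=\Omega(1)$. By Lemma 5, $\beta k\le(2+o(1))L$. The class contains all edgeless graphs, so $X\ge\alpha(G)$, and we may assume $\beta k\sim2L$. The gap holds by Lemma 6. Take $R=\lfloor\delta k\rfloor$, with $\delta$ so small that $r\ge0.9k$.

A member of $\mathcal P$ on $k+1$ vertices has $o(kL)$ edges. So there is $D=o(L)$ such that every such member has at least $k/2$ vertices of degree at most $D$. Hence $X\ge k+1$ implies $Y\ge k/2$. Apply Lemma 8 with $u\to0$ so slowly that $u^{-D}=n^{o(1)}$. We obtain
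$$\mathbb P(X\ge k+1)\le\frac{2\,\mathbb EY}k\le(np)^{-0.8+o(1)}\mu+o(1).$$
Therefore $\mu\to\infty$. Since $p\lambda^2=O\big(\log^4n/(n^2p^3)\big)=o(1)$, Lemma 9 gives $X\ge k$ whp. ∎

## 5. A second moment bound without monotonicity

Witnesses of a general class are not monotone in the edges, but they are monotone in the vertex set. We therefore apply Harris's inequality to a random set of vertices.

Put
$$w=3k+\sqrt n\log n,\qquad t=n-w.$$
Let $\pi_j$ be the law of $G(j,p)$. Let $\nu$ be any law on the members of $\mathcal Q$ with vertex set $[k]$ that is invariant under relabelling. Write $\nu_j$ for the law of the subgraph induced on $[j]$, and set
$$\chi_j(\nu)=\sum_F\frac{\nu_j(F)^2}{\pi_j(F)},\qquad\Sigma(\nu)=\sum_{0\le j\le\delta k}\frac{(k)_j^2}{j!\,t^j}\,\chi_j(\nu).$$

**Lemma 10.** *Assume the gap, (W), $k^3=o(n^2)$ and $(k-r)w=o(n)$. Assume also that*
$$\Sigma(\nu)\le(1+o(1))\,e^{k^2/t}\quad\text{uniformly in }\nu.\tag{8}$$
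*If $\mu\to\infty$, then whp $G$ has a witness.*

*Proof.* **Step 1: a Poisson number of vertices.** Let $\widetilde{\mathbb E}$ refer to $G(m,p)$ with $m\sim\mathrm{Poi}(t)$, and let $\tilde\mu=\widetilde{\mathbb E}N$. The quantity $\widetilde{\mathbb E}[Z^2\mathbf 1_{\mathcal B}]$ is negligible. Indeed, the gap handles $m\le2n$, and larger $m$ contribute at most $\sum_{m>2n}e^{-\Omega(m)}m^{2k}=e^{-\Omega(n)}$.

Let $a$ be the probability that $[k]$ is a leader in $G(k+\mathrm{Poi}(t),p)$. Let $\nu$ be the law of the graph on $[k]$ given this event. Then $\tilde\mu=at^k/k!$. We claim that
$$\widetilde{\mathbb E}[N(N-1)]\le\tilde\mu^2\,\Sigma(\nu)+\text{negligible}.\tag{9}$$

Keep $n$ fixed, take a large integer $M$, and let $\Gamma=G(M,p)$, with priorities. Let $W$ contain each vertex independently with probability $\sigma=t/M$. We evaluate $I_S,\phi_S,N,Z,\mathcal B$ in $\Gamma[W]$, with $I_S=0$ if $S\not\subseteq W$. Condition on $\Gamma$ and the priorities, and put
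$$a(S)=\mathbb P_W(I_S=1\mid S\subseteq W).$$

Given $S\subseteq W$, the variable $I_S$ is decreasing in $W$ and $\phi_S$ is increasing. By Harris's inequality,
$$\mathbb E_W[I_S\phi_S]\le a(S)\,\mathbb E_W[\mathbf 1_{S\subseteq W}\,\phi_S].$$
By the same monotonicity of $I_{S'}$,
$$\mathbb E_W[\mathbf 1_{S\subseteq W}\,I_{S'}]\le\sigma^{|S\cup S'|}a(S').$$
Note that $a(S)=0$ unless $S$ is a witness of $\Gamma$. Hence (5) and (6) give
$$\mathbb E_W[N(N-1)]\le\sum_{S,S'\text{ far}}\sigma^{|S\cup S'|}a(S)a(S')+2\,\mathbb E_W[Z^2\mathbf 1_{\mathcal B}].\tag{10}$$

Now average over $\Gamma$ and the priorities. Let $|S\cap S'|=j\le\delta k$, and let $W'$ be an independent copy of $W$. The mean of $a(S)a(S')$ is the probability that $S$ is a leader in $\Gamma[S\cup W]$ and $S'$ is a leader in $\Gamma[S'\cup W']$.

As $M\to\infty$, the sets $W$, $W'$ and $S\cup S'$ are pairwise disjoint with probability tending to $1$. The sizes of $W$ and $W'$ tend to independent $\mathrm{Poi}(t)$ variables. When the three sets are disjoint, the two graphs share only the vertices of $S\cap S'$, and so share no $k$-set. In the limit, the two events are therefore independent given $\Gamma[S\cap S']=F$. By Bayes' formula, each has conditional probability $a\nu_j(F)/\pi_j(F)$. So the mean of $a(S)a(S')$ tends to $a^2\chi_j(\nu)$.

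There are $(M)_{2k-j}/\big(j!\,(k-j)!^2\big)$ such ordered pairs $(S,S')$. The mean of the sum in (10) thus tends to
$$\sum_{j\le\delta k}\frac{t^{2k-j}}{j!\,(k-j)!^2}\,a^2\chi_j(\nu)=\tilde\mu^2\,\Sigma(\nu).$$
The other two terms of (10) tend to their Poisson versions, since $N^2\le Z^2\le|W|^{2k}$. This proves (9).

**Step 2: exactly $n$ vertices.** Put $\kappa_i=t^i/(n)_i$. For every set $A$ of integers,
$$\sum_{m\in A}\mathbb P(\mathrm{Poi}(t)=m)\frac{(m)_i}{(n)_i}=\kappa_i\,\mathbb P(\mathrm{Poi}(t)+i\in A).$$
By the choice of $w$, we have $\mathbb P(\mathrm{Poi}(t)+2k\le n)\to1$.

For $m\le n$, a pair of leaders of $G$ survives in a random $m$-subset with probability at least $(m)_{2k}/(n)_{2k}$. Therefore
$$\widetilde{\mathbb E}[N(N-1)]\ge(1-o(1))\,\kappa_{2k}\,\mathbb E[N(N-1)].$$
For $m>n$, subsampling in the same way gives $\mu_m\le\mu\,(m)_k/(n)_k$. Using Lemma 7 for $m\le n$, we get
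$$\tilde\mu\le\kappa_r\mu+o(\kappa_k)\mu+\text{negligible}.$$

Here $\kappa_r/\kappa_k\le(n/t)^{k-r}=1+o(1)$. Moreover, $\kappa_k$ and $\kappa_{2k}$ are at least $(t/n)^{2k}=e^{-o(\sqrt k)}$, so negligible terms stay negligible after division by them. Combining these estimates with (8) and (9) gives
$$\mathbb E[N(N-1)]\le(1+o(1))\frac{\kappa_k^2}{\kappa_{2k}}\,e^{k^2/t}\mu^2.$$
Finally,
$$\frac{\kappa_k^2}{\kappa_{2k}}=\frac{(n-k)_k}{(n)_k}\le e^{-k^2/n},\qquad\frac{k^2}t-\frac{k^2}n=O\Big(\frac{k^2w}{n^2}\Big)=o(1).$$
Thus $\mathbb EN^2\le(1+o(1))\mu^2$, and Chebyshev's inequality applies. ∎

## 6. Proof of Theorem 1

Put $L_D=\log(np^{D+1})$ and $j_1=\lfloor(2-\varepsilon/2)L_D/\beta\rfloor$. The hypothesis gives $2L_D\ge(1+\varepsilon)\log n$, so
$$\beta j_1\ge(1+\varepsilon/2)\log n.\tag{11}$$

Take $R=\lfloor\delta k\rfloor$, with $\delta$ so small that $r\ge(1-\varepsilon/10)k$ for large $k$. Set
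$$\gamma=\varepsilon/9,\qquad\eta=\gamma\delta/30,\qquad u=\varepsilon^2/30.$$
Members of $\mathcal P$ on $k\le3\log_qn$ vertices are $D$-degenerate, so they have at most $Dk\le3ckL$ edges. Choose $c$ so small that $3c\le c_\eta$ and $u^{-D}\le n^{\varepsilon/10}$.

Lemma 5 gives $X\le(2+4\eta)L/\beta$ whp, which proves the stated upper bound. In verifying $(\star)$ we may therefore assume $k+1\le3\log_qn$.

**Small overlaps.** In this part we allow any $k\ge1$. A $j$-vertex induced subgraph $F$ of a member of $\mathcal Q$ has at most $Dj$ edges, so
$$1/\pi_j(F)\le\rho_j:=q^{\binom j2}p^{-Dj}.$$
Put $b_j=(3\lambda)^j\rho_j/j!$. For $j\ge1$ we have $b_j^{1/j}\le3e\lambda p^{-D}q^{j/2}/j$, and this bound is convex in $j$. At $j=1$ it is $O\big(\log^2n/(np^{D+2})\big)\le n^{-\varepsilon+o(1)}$. At $j=j_1$ it is $O(\log n)\,e^{-\varepsilon L_D/4}\le n^{-\varepsilon/8+o(1)}$. Hence
$$b_j\le n^{-\gamma j}\qquad(1\le j\le j_1).\tag{12}$$

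Work in either $G$ or $G^*$, and condition on the graph induced on a set $U$ with $|U|\le3k$. A proportion at most $(3\lambda)^j/j!$ of the $k$-sets meet $U$ in exactly $j$ vertices. The conditioning multiplies the probability that such a set is a witness by at most $\rho_j$. So:

**(A)** The conditional expected number of witnesses with $|S\cap U|=j$ is at most $b_j$ times the unconditional mean of $Z$.

If $k\le j_1$, then (A) and (12) give $\mathbb EZ^2\le(1+o(1))(\mathbb EZ)^2$, so whp there is a witness. This proves the stated lower bound. From now on $k>j_1$.

**The gap.** Lemma 5 and (11) give:

**(B)** For $j>j_1$, the conditional expected number of witnesses with $|S\cap U|=j$ is at most $n^{\eta k-\varepsilon(k-j)/2}$.

By (A) and (B),
$$\mathbb EZ^2\le(1+o(1))(\mathbb EZ)^2+kn^{\eta k}\,\mathbb EZ.$$
If $\mathbb EZ\ge n^{2\eta k}$, then whp there is a witness, and we are done.

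Otherwise $\mathbb E^*Z\le3^k\,\mathbb EZ\le n^{3\eta k}$. By (A) and (B), the mean of $Z$ in $G^*$, conditional on any $G^*[U]$, is then at most $n^{4\eta k}$. Hence $\mathbb E^*Z^4\le n^{16\eta k}$. Summing (A) and (B) over $\delta k<j<(1-\delta)k$ gives
$$\mathbb E^*\mathbf 1_{\mathcal B}\le k\,n^{6\eta k-\gamma\delta k}=k\,n^{-24\eta k}.$$
By Cauchy–Schwarz, the gap holds.

**Conclusion.** The deletion hypothesis shows that $X\ge k+1$ implies $Y\ge1$. We have $upqk\le(\varepsilon/10)\log n$. Lemma 8 and (11) give
$$\mathbb P(X\ge k+1)\le n^{1+\varepsilon/5-(1-\varepsilon/10)(1+\varepsilon/2)}\mu+o(1)\le n^{-\varepsilon/10}\mu+o(1).$$
So the premise of $(\star)$ forces $\mu\to\infty$.

Since $p^2\ge n^{\varepsilon-1}$, we have $k\le n^{1/2-\varepsilon/2+o(1)}$. Thus $k^3=o(n^2)$ and $kw=o(n)$. Also $\chi_j(\nu)\le\rho_j$ and $\delta k\le j_1$, so
$$\Sigma(\nu)\le\sum_{0\le j\le j_1}b_j=1+o(1).$$
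Lemma 10 gives $X\ge k$ whp. ∎

## 7. Trees

We first remove vertices of large degree.

**Lemma 11.** *Let $\Delta_0=\lceil\log^3n\rceil$. Whp, for every $k$, if $G$ has an induced tree on $k$ vertices, then it has one on $k$ vertices with maximum degree at most $\Delta_0$.*

*Proof.* Fix $k$, and let $\mathcal F$ be the set of graphs on $[n]$ for which the statement fails. For an induced tree, let $\Phi$ be the sum of the squares of its degrees.

For each $G\in\mathcal F$, fix an induced $k$-vertex tree $G[S]$ minimising $\Phi$, with value $\Phi_0\le n^2$. In this tree, fix a vertex $v$ of degree $d>\Delta_0$ and a leaf $v'$. Let $U$ be the set of tree-neighbours of $v$ that are not on the path from $v$ to $v'$. Then $|U|\ge\Delta_0$.

Put $\ell=\lceil\log n\rceil$. For $I\subseteq U$ with $1\le|I|\le\ell$, form $G_I$ by replacing the edge $va$ with $v'a$ for every $a\in I$. The graph $G_I$ has the same number of edges as $G$, and so the same probability. Also $G_I[S]$ is a tree in which $v'$ has degree at most $\ell+1$, and its value of $\Phi$ is
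$$\Phi_0-2|I|(d-1-|I|)<\Phi_0.$$

Suppose we are given $G_I,v,v',\Phi_0$. Take the lexicographically first set $S'$ that induces a $k$-vertex tree in $G_I$ with $\Phi<\Phi_0$ and contains at most $\ell+1$ neighbours of $v'$. It exists because $S$ qualifies. By the minimality of $\Phi_0$, we have $G_I[S']\ne G[S']$, so $S'$ contains some $a\in I$. This vertex $a$ is one of the at most $\ell+1$ neighbours of $v'$ in $S'$, and knowing it determines $G_{I\setminus\{a\}}$.

Repeating the argument, each graph arises from at most $n^4(\ell+1)^\ell$ pairs $(G,I)$ with $|I|=\ell$. Hence
$$\mathbb P(\mathcal F)\le\frac{n^4(\ell+1)^\ell}{\binom{\Delta_0}\ell}\le n^4\Big(\frac{\ell(\ell+1)}{\Delta_0}\Big)^\ell=n^{-\omega(1)}.$$
Sum over $k$. ∎

Theorem 1 with $D=1$ covers $p\ge n^{-1/5}$. By Lemma 11, in proving Theorem 3 we may therefore assume
$$n^{-2/3+\varepsilon}\le p\le n^{-1/5},\qquad3\le\Delta\le\Delta_0.$$
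Put $\delta=1/10$ and $R_0=\lceil p^{-1/2}\rceil$. In the next two lemmas $\beta k\sim2L$, and $\mathcal Q$ is the class of $k$-vertex trees of maximum degree at most $\Delta$. Then
$$q^{-k}=(np)^{-2+o(1)},\qquad\lambda\sqrt p\le n^{-\Omega(1)},\qquad R_0=o(\sqrt k).\tag{13}$$

**Lemma 12.** *Let $R_0\le i\le\delta k$. Given that a fixed set $S$ is a witness, the probability that $G^*$ has a witness $S'$ with $|S'\setminus S|=i$ is at most $n^{-\Omega(i)}$, uniformly in $i$.*

*Proof.* Let $g=\lceil\log n/\sqrt{\log\log n}\rceil$. Then $g=o(\log n)$ and $g\log g\gg\log n$. Call a tree *heavy* if some $i$ of its vertices have degree sum greater than $gi$.

By Prüfer's code, the degree sum of $i$ given vertices in a uniform labelled tree is distributed as $i+\mathrm{Bin}(k-2,i/k)$. So the proportion of heavy trees is at most
$$k^i\Big(\frac e{g-1}\Big)^{(g-1)i}=n^{-\omega(i)}.$$
The same holds within $\mathcal Q$. Indeed, if $\Delta\le g$, no member is heavy. If $\Delta>g$, the bound with $i=1$ shows that $\mathcal Q$ contains at least half of all labelled trees.

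All labelled trees are equally likely to be induced on a given $k$-set, and each $S'$ has at most $n^{2i}$ sets $S$ with $|S'\setminus S|=i$. So the expected number of witnesses $S$ having a heavy partner $S'$ is at most $n^{-\omega(i)}\mathbb E^*Z$. By symmetry, heavy partners contribute $n^{-\omega(i)}$ to the conditional probability.

If $S'$ is not heavy, then $A=S'\setminus S$ and $B=S\setminus S'$ are $i$-sets with $e(A,S\setminus B)\le gi$. The edges leaving $S$ are independent of the conditioning. Below we use (1) with $u\to0$ sufficiently slowly.

*Case $i>k^{0.9}$.* The probability that such $A$ and $B$ exist is at most
$$\binom{2n}i\binom ki\,q^{-(k-i)i}n^{o(i)}\le\Big(\frac{nk}{i^2}(np)^{-1.8+o(1)}\Big)^i\le\big(k^{0.2}(np)^{-0.8+o(1)}\big)^i.$$
This is $n^{-\Omega(i)}$, since $k\le n^{2/3}\le(np)^2$.

*Case $i\le k^{0.9}$.* Here $pi\le n^{-\Omega(1)}$. The probability that some $i$-sets $A$ outside $S$ and $B\subseteq S$ have $e(A,B)\ge gi$ is at most $n^{2i}(epi/g)^{gi}=n^{-\omega(i)}$. If there are no such sets, a partner that is not heavy gives $e(A,S)\le2gi$. The probability that such an $A$ exists is at most
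$$\binom{2n}iq^{-ki}n^{o(i)}\le\big(\lambda n^{o(1)}/i\big)^i\le n^{-\Omega(i)},$$
by (13) and $i\ge R_0$. ∎

**Lemma 13.** *Condition (8) holds.*

*Proof.* Put $x=k^2/t$ and $y=\Delta^2/(tp)$. Then $y=(np)^{-1+o(1)}$, and both $x\sqrt p$ and $xy$ are at most $n^{-\Omega(1)}$.

A forest $F$ on $[j]$ has at most $k^{j-e(F)}\Delta^{e(F)}$ embeddings in any member of $\mathcal Q$. Since $\nu$ is invariant under relabelling, $(k)_j\nu_j(F)\le k^{j-e(F)}\Delta^{e(F)}$. Consequently
$$\Sigma(\nu)\le\sum_{j\le\delta k}q^{\binom j2}c_j,\qquad c_j=\frac1{j!}\sum_{F\text{ a forest on }[j]}x^{j-e(F)}y^{e(F)}.$$
Cayley's formula and the exponential formula give, for $0<\zeta<1/(ey)$,
$$\sum_jc_j\zeta^j=\exp\Big(x\sum_{i\ge1}\frac{i^{i-2}}{i!}y^{i-1}\zeta^i\Big)\le\exp\Big(\frac{x\zeta}{1-ey\zeta}\Big).\tag{14}$$

Let $j_0=p^{-1/2}/\log n$. For $j\le j_0$ we have $q^{\binom j2}=1+o(1)$. By (14) with $\zeta=1$, these terms total at most $(1+o(1))e^x$.

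For $j_0<j\le\delta k$, take $\zeta=\min\{j/x,\,1/(2ey)\}$ in (14). This gives
$$q^{\binom j2}c_j\le\big(e^2q^{j/2}\max\{x/j,\,2ey\}\big)^j.$$
The base is convex in $j$. It is $o(1)$ at $j_0$ and at most $(np)^{\delta-1+o(1)}$ at $\delta k$. So these terms total $o(1)$. ∎

**Proof of Theorem 3.** Let $T_k$ be the number of labelled $k$-vertex trees of maximum degree at most $\Delta$. The expected number of witnesses of order $k$ is
$$z_k=\binom nkT_k\,p^{k-1}q^{-\binom{k-1}2}.$$
Since $k!/2\le T_k\le k^{k-2}$, we have
$$\log z_k=k(L-\beta k/2)+O(k+\log n)$$
for $k\le n/2$, and the upper bound holds for all $k$.

Let $k_0$ be the largest $k$ with $z_k\ge n^{3R_0}$. Then $\beta k_0\sim2L$. As $T_{k+1}\ge T_k$, we have $z_{k_0+1}/z_{k_0}\ge n^{-O(1)}$. Hence
$$z_k\le n^{4R_0}\qquad(k\ge k_0).\tag{15}$$

Let $k\ge k_0$ with $\beta k\sim2L$, and take $R=\lceil\sqrt k\rceil$. We check the hypotheses of Lemma 10.

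- The gap holds by Lemma 6.
- By Lemma 12 and (15), the expected number of wide witnesses in $[n]$ is at most $n^{4R_0-\Omega(R)}$. So (W) holds.
- We have $k\le n^{2/3-\varepsilon+o(1)}$ and $k-r=O(\sqrt k\log n)$. So $k^3=o(n^2)$ and $(k-r)w=o(n)$.
- Condition (8) holds by Lemma 13.

For such $k$, therefore, $\mu\to\infty$ implies $X\ge k$ whp.

First take $k=k_0$, and condition on $S$ being a witness. By Lemma 12, with probability at least $1/2$ every witness near $S$ differs from it in fewer than $R_0$ vertices. There are at most $n^{2R_0}$ such sets, so $S$ is then a leader with probability at least $n^{-2R_0}$. Thus $\mu\ge\frac12n^{-2R_0}z_{k_0}\to\infty$, and $X\ge k_0$ whp.

It remains to prove $(\star)$ for $k>k_0$. Its premise and the estimate for $z_k$ force $\beta k\sim2L$. We need to know that the relevant trees have many leaves.

Let $h=\lceil k/\log^2k\rceil$. The Prüfer sequence of a $k$-vertex tree with at most $h$ leaves has at most $h$ entries that repeat an earlier entry. So there are at most $(h+1)k^{2h}k!=k!\,e^{o(k)}$ such trees. On the other hand, count the Prüfer sequences in which $i=\lfloor k/3\rfloor$ symbols occur twice and all others at most once. This gives
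$$T_k\ge\frac{k!}{i!\,(i+2)!\,(k-2i-2)!}\cdot\frac{(k-2)!}{2^i}=k!\,e^{\Omega(k)}.$$
The same estimates hold at order $k+1$. By (15), the expected number of induced members of $\mathcal P$ with $k+1$ vertices and at most $h$ leaves is at most $n^{4R_0}e^{-\Omega(k)}=o(1)$.

Thus, outside an event of probability $o(1)$, $X\ge k+1$ implies $Y\ge h$, where $D=1$. Lemma 8 with $u=1/\log n$ gives
$$\mathbb P(X\ge k+1)\le\frac{\mathbb EY}h+o(1)\le(np)^{-1+o(1)}\mu+o(1).$$
Hence $\mu\to\infty$, and $(\star)$ follows. ∎

## 8. Sharpness: proof of Proposition 4

Bounding total variation distance by $\chi^2$-divergence gives
$$d_{\rm TV}\big(G(n,p),G(n,p')\big)\le\frac12\Big(\exp\Big\{\frac{n^2(p-p')^2}{2p(1-p)}\Big\}-1\Big)^{1/2}.\tag{16}$$

**Part (a).** Let $\mathcal P$ consist of:

- the edgeless graphs on at most $D$ vertices;
- the graphs $K_{D,\ell}$ for $\ell\ge1$;
- the graphs $K_{D,\ell}\sqcup K_1$ for even $\ell\ge2$.

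Every member with at least two vertices has a deletable vertex of degree at most $D$.

Let $p=n^{-\tau}$, and let $f_\ell(n)$ be the probability that $G(n,p)$ has an induced $K_{D,\ell}$. The first moment gives
$$f_\ell(n)\le n^D(enp^D/\ell)^\ell q^{-\binom\ell2}.\tag{17}$$
Since $\tau<1/2$, this shows that $f_\ell(\ell^2)\to0$ as $\ell\to\infty$. For fixed $\ell$, we have $f_\ell(n)\to1$ as $n\to\infty$. Indeed, whp $D$ fixed vertices are independent and have at least $\ell$ common neighbours, the first $\ell$ of which are independent.

Let $\ell\to\infty$ through even values, and let $n=n_\ell>\ell^2$ be least with $f_\ell(n)\ge1/2$. Deleting a random vertex and using (16) gives
$$f_\ell(n)-f_\ell(n-1)\le(D+\ell)/n+O(\sqrt p)=o(1).$$
So $f_\ell(n_\ell)\to1/2$. By (17), $p\ell\le(2+o(1))\log(np^{D+1})$, and hence
$$nq^{-\ell}\ge n^{(2D+2)\tau-1-o(1)}=n^{\Omega(1)}.$$

Fix a $D$-set $A$. Expose the edges meeting $A$ and the edges inside its common neighbourhood. If there is an induced $K_{D,\ell}$ with side $A$, fix one. Each vertex outside $A$ with no neighbour in $A$ has no neighbour in this copy with probability $q^{-\ell}$, independently of the others.

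Whp the maximum degree is $o(n)$, so every $A$ has at least $n/2$ such vertices. Since $n^D\exp(-nq^{-\ell}/2)\to0$, whp the existence of an induced $K_{D,\ell}$ implies that of an induced $K_{D,\ell}\sqcup K_1$. In that case $X\ge D+\ell+1$.

If there is no induced $K_{D,\ell}$, then $X\le D+\ell-1$, because $\ell-1$ is odd. Both alternatives have probability $1/2+o(1)$, so two-point concentration fails.

**Part (b).** We use the argument of Sah and Sawhney, given for independent sets in [4]. For $p\in[n^{-2/3},2n^{-2/3}]$, whp $X=(2+o(1))L/p$. The upper bound is Lemma 5. For subgraph-closed classes, the lower bound comes from the independence number. For trees it comes from induced paths: by [11], if $np\to\infty$ and $p\to0$, then whp $G(n,p)$ has an induced cycle of length $(2+o(1))L/p$.

Suppose that two-point concentration held for every sequence $p$ in this interval. Then it would hold uniformly over the interval. Cross the interval in $\lceil n^{2/3}\rceil$ equal steps. By (16), consecutive models are at total variation distance less than $1/2$. Their two-point sets must therefore intersect, so the location of $X$ changes by $O(n^{2/3})$ in total. But $2L/p$ changes by $\Theta(n^{2/3}\log n)$, a contradiction. ∎
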